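# ROTATION OF LIPSCHITZ TRAJECTORIES AND THE EXTERIOR ANGLE THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Comte and Yomdin on the rotation of a trajectory of a Lipschitz vector field in $\mathbb R^n$ around an arbitrary point. For a Lipschitz constant $K$ and a time interval of length $T$ we obtain the bound $\pi+KT$, in place of $4+KT$, and neither of its constants can be lowered. Their bound for the mutual rotation of two trajectories in $\mathbb R^3$ follows, also with a smaller constant.

## 1. Introduction

This note is concerned with how much a trajectory of a vector field can turn around a point in a given time, when the field is only assumed to be Lipschitz.

Around a zero of the field the angular velocity is at most the Lipschitz constant $K$. Around any other point it can be arbitrarily large. Nevertheless, Comte and Yomdin showed that the total rotation in time $T$ is at most $4+KT$, and they deduced a bound for the mutual rotation of two trajectories in $\mathbb R^3$ ([Co-Yo], Theorems 3.4 and 3.8). Their proof selects a great circle by the spherical Cauchy–Crofton formula and establishes an oscillation lemma for curves on that circle. It then compares the two velocities so obtained with the value of the field at the given point.

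Two other lines of work are close to the question.

The first compares the rotation of a curve with its total curvature. For closed polygons, the former is at most the latter. This is a step in Fáry's proof of the Fáry–Milnor theorem ([Fa]; see [Pe-St], Proposition 3). For a smooth regular arc, the Rolle theorem of Khovanskii and Yakovenko gives the same inequality, up to a boundary term which is at most $\pi$ ([Kh-Ya]; see [No-Ya], Theorem 18).

The second concerns periods of Lipschitz flows. Yorke [Yo] bounded them from below by observing that a trajectory has total curvature at most $KT$.

The results of [Kh-Ya] and [Yo] can be combined to give the bound $\pi+KT$, although we have not seen this done in print. That route passes through the acceleration of the trajectory, which exists only almost everywhere. It also needs the Rolle theorem for curves of this regularity. The two proofs of that theorem described in [No-Ya] use either integral geometry or the derivative of the spherical distance, which is singular at coinciding and antipodal points.

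Our aim is a proof that needs none of these tools. We inscribe a polygon in the trajectory $\omega$ at *equally spaced times*. Its edges are then values of $\omega(t+h)-\omega(t)$, the difference of two trajectories, so the Lipschitz condition directly bounds the angle between consecutive edges by $Kh$. The exterior angle theorem does the rest. The summation of angles is Fáry's, and the comparison of a solution with its time shift is familiar from period estimates (see [Bu-Fi-Ma]). What we add is the observation that these two devices together prove the theorem in a few lines. No result of the papers cited is used in the proofs.

Section 2 recalls the definitions. In Section 3 we bound the rotation around a point (Theorem 3.2) and the mutual rotation of two trajectories (Theorem 3.3), and we end with an example showing that the first bound is sharp.

## 2. Angles and absolute rotation

### 2.1. Rotation of a curve around a point

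For non-zero $a,b\in\mathbb R^n$, let $\angle(a,b)\in[0,\pi]$ be the angle between them. It is the distance between $a/\|a\|$ and $b/\|b\|$ on the unit sphere, so it satisfies the triangle inequality.

If $p$, $e$ and $p+e$ are non-zero, then
$$\angle(p,p+e)=\angle(p,e)-\angle(p+e,e). \tag{1}$$
This is the exterior angle theorem. Indeed, if $p$ and $e$ are independent, then $p+e$ lies in the plane sector that they span. Otherwise $p+e$ has the direction of $p$ or of $e$, and (1) is immediate.

**Definition** ([Co-Yo]). Let $\gamma:I\to\mathbb R^n$ be a $\mathcal C^1$ curve on a compact interval, avoiding a point $x_0$. Its *absolute rotation* $R_{abs}(\gamma,x_0)$ is the length of the spherical curve $(\gamma-x_0)/\|\gamma-x_0\|$. Thus
$$R_{abs}(\gamma,x_0)=\int_I\frac{\|\gamma'(t)^\perp\|}{\|\gamma(t)-x_0\|}\,dt, \tag{2}$$
where $\gamma'(t)^\perp$ is the component of $\gamma'(t)$ orthogonal to $\gamma(t)-x_0$.

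Like the length of any spherical curve, $R_{abs}(\gamma,x_0)$ is at least the spherical distance between the end points. It is also the limit of the sums $\sum_i\angle(\gamma(t_i)-x_0,\gamma(t_{i+1})-x_0)$ over subdivisions of $I$ whose mesh tends to zero.

### 2.2. Mutual rotation of two curves

**Definition** ([Co-Yo]). The *mutual absolute rotation* of two disjoint $\mathcal C^1$ curves $\gamma_i:I_i\to\mathbb R^3$, $i=1,2$, is the absolute Gauss integral
$$R_{abs}(\gamma_1,\gamma_2)=\frac1{4\pi}\int_{I_2}\int_{I_1}\frac{|\det(\gamma_1'(s),\gamma_2'(t),\gamma_2(t)-\gamma_1(s))|}{\|\gamma_2(t)-\gamma_1(s)\|^3}\,ds\,dt .$$

## 3. Rotation bounds for Lipschitz trajectories

From now on $v$ is a vector field on an open set $U\subset\mathbb R^n$ such that
$$\|v(x)-v(y)\|\le K\|x-y\|\qquad\text{for all }x,y\in U.$$
A trajectory is a solution of $\omega'=v(\omega)$.

### 3.1. Rotation of a segment carried by the flow

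The usual estimate around a stationary point ([Co-Yo], Proposition 3.1) remains true when the point moves with the flow.

**Lemma 3.1. —** *Let $\omega_1,\omega_2$ be trajectories defined on the same interval, and let $c=\omega_2-\omega_1$. Either $c$ vanishes identically, or it vanishes nowhere and*
$$\angle(c(s),c(t))\le K|t-s|\qquad\text{for all }s,t.$$

**Proof.** The alternative follows from uniqueness of solutions. We have $\|c'\|=\|v(\omega_2)-v(\omega_1)\|\le K\|c\|$. So by (2) the spherical curve $c/\|c\|$ has length at most $K|t-s|$ between the times $s$ and $t$. $\square$

### 3.2. Rotation around an arbitrary point

We come to the main theorem. Since $\pi<4$, it contains Theorem 3.4 of [Co-Yo].

**Theorem 3.2. —** *Let $\omega$ be a trajectory of $v$ on a time interval of length $T$, and let $x_0\in\mathbb R^n$ be any point not on $\omega$. Then*
$$R_{abs}(\omega,x_0)\le \pi+K\cdot T.$$

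**Proof.** We may assume that $x_0=0$ and that the interval is $[0,T]$. Fix $N\ge2$, and put
$$h=T/N,\qquad p_i=\omega(ih),\qquad e_i=p_{i+1}-p_i .$$
It is enough to show that $S_N=\sum_{i=0}^{N-1}\angle(p_i,p_{i+1})$ is at most $\pi+KT$, since $S_N\to R_{abs}(\omega,0)$ as $N\to\infty$.

Both $\omega(t)$ and $\omega(t+h)$ are trajectories on $[0,T-h]$, and their difference at time $ih$ is $e_i$. By Lemma 3.1, either all the $e_i$ vanish, in which case $S_N=0$, or none of them does and $\angle(e_{i-1},e_i)\le Kh$. In the second case, (1) and the triangle inequality give
$$
\begin{aligned}
S_N&=\sum_{i=0}^{N-1}\big[\angle(p_i,e_i)-\angle(p_{i+1},e_i)\big]\\
&=\angle(p_0,e_0)-\angle(p_N,e_{N-1})+\sum_{i=1}^{N-1}\big[\angle(p_i,e_i)-\angle(p_i,e_{i-1})\big]\\
&\le\pi+\sum_{i=1}^{N-1}\angle(e_{i-1},e_i)\ \le\ \pi+KT. \qquad\square
\end{aligned}
$$

**Remark.** The value $v(x_0)$ plays no part in the proof, and $x_0$ need not belong to $U$. The Lipschitz inequality is used only for pairs of points of $\omega$.

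### 3.3. Rotation of one trajectory around another

The passage from one trajectory to two is due to Comte and Yomdin, and we include their argument for completeness. Their Theorem 3.8 is the following statement with $K/\pi$ in place of $K/4$.

**Theorem 3.3. —** *Let $n=3$, and let $\omega_1,\omega_2$ be disjoint trajectories of $v$ on time intervals $I_1,I_2$ of lengths $T_1,T_2$. Then*
$$R_{abs}(\omega_1,\omega_2)\le \frac K4\cdot\min(T_1,T_2)+\frac1{4\pi}\cdot K^2\cdot T_1\cdot T_2 .$$

**Proof.** Write $r=\omega_2(t)-\omega_1(s)$, $v_1=v(\omega_1(s))$ and $v_2=v(\omega_2(t))$. Let $v_1^\perp$ be the component of $v_1$ orthogonal to $r$. Then
$$|\det(v_1,v_2,r)|=|\det(v_1^\perp,v_2-v_1,r)|\le K\|v_1^\perp\|\,\|r\|^2 .$$
By (2) and Theorem 3.2,
$$4\pi R_{abs}(\omega_1,\omega_2)\le K\int_{I_2}\int_{I_1}\frac{\|v_1^\perp\|}{\|r\|}\,ds\,dt=K\int_{I_2}R_{abs}(\omega_1,\omega_2(t))\,dt\le KT_2(\pi+KT_1).$$
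The same holds with the two trajectories exchanged, and we take the smaller bound. $\square$

**Remark.** For $n\ge 2$, the curves may be allowed to meet $x_0$, or each other, if the integrands of Section 2 are set equal to zero where their denominators vanish. Indeed, the image of a $\mathcal C^1$ curve has empty interior, so $x_0$ is a limit of points not on $\omega$. Fatou's lemma applied to (2) then extends Theorem 3.2, and the proof of Theorem 3.3 is unchanged.

**Example 3.4 (sharpness of Theorem 3.2).** In $\mathbb R^2$, take $K>0$, the field $v(x,y)=K(-y,x)$ and its trajectory $\omega(t)=(\cos Kt,\sin Kt)$. Fix an integer $m\ge0$ and $0<\delta<\pi/2$. Let $Kt$ run over $[-\delta,\delta+2\pi m]$, and put $x_0=(\cos\delta,0)$.

Since $x_0$ lies inside the circle, the argument of $\omega(t)-x_0$ is increasing. It gains exactly $\pi$ while $Kt$ runs over $[-\delta,\delta]$, because $x_0$ is the midpoint of the corresponding chord. It gains $2\pi$ on each of the $m$ full turns that follow. Hence
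$$R_{abs}(\omega,x_0)=\pi+2\pi m=\pi+KT-2\delta .$$
Letting $\delta\to0$ with $m=0$, and then letting $m\to\infty$, we see that any general bound of the form $A+B\cdot KT$ has $A\ge\pi$ and $B\ge1$. Injective trajectories give the same conclusion: use the field $(-Ky,Kx,\varepsilon)$ in $\mathbb R^3$, which has the same Lipschitz constant, and let $\varepsilon\to0$.
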